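\documentclass[reqno]{amsart}

\usepackage{fullpage,amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{TheoIntro}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem*{Def*}{Definition}
\newtheorem{Exa}[Theorem]{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\inv}{inv}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hsp}{\mathcal{H}}
\newcommand{\OH}{\mathcal{O}_q(H(N))}
\newcommand{\OM}{\mathcal{O}_q(M_N(\C))}
\newcommand{\mbr}{\mathbf{r}}

\title{Shapes for the reflection equation algebra: A proof by Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

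\begin{abstract}
De Commer and Moore proved that every irreducible Hilbert space representation of the reflection equation algebra of quantum $GL(N,\C)$, $0<q<1$, has a unique shape. We give a short proof, based on Cramer's rule and on the pivot columns of the generating matrix. The argument also yields Moore's later result that the shape is self-adjoint.
\end{abstract}

\maketitle

\section*{Introduction}

Fix $0<q<1$, put $V=\C^N$, and define an operator $\hat R$ on $V\otimes V$ by
\begin{equation}\label{EqR}
\hat R(e_a\otimes e_b)=q^{-\delta_{ab}}\,e_b\otimes e_a+\delta_{a>b}\,(q^{-1}-q)\,e_a\otimes e_b .
\end{equation}
It is an invertible self-adjoint solution of the braid relation. The \emph{reflection equation $*$-algebra} $\OH$ is the unital $*$-algebra generated by the entries of an $N\times N$ matrix $Z$, subject to
\[
Z^*=Z,\qquad \hat R_{12}Z_{23}\hat R_{12}Z_{23}=Z_{23}\hat R_{12}Z_{23}\hat R_{12}.
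\]
All representations $\pi$ in this paper are unital $*$-representations by bounded operators on a non-zero Hilbert space $\Hsp$. Thus $\pi(Z)$ is a self-adjoint operator on $\Hsp^N$.

De Commer and Moore \cite{DCM25} introduced the \emph{shape} of a representation. For each $k$, it records the lexicographically first $k\times k$ quantum minor that $\pi$ does not kill, together with the phase of that minor. Their main theorem says that, for irreducible $\pi$, these data fit together into one partial permutation matrix whose non-zero entries are unimodular. Moore \cite{Mo25} later showed that this matrix is self-adjoint, and used it to classify the irreducible representations. We prove the existence, uniqueness and self-adjointness of the shape with the help of a notion from Gaussian elimination.

\begin{Def*}
A column vector \emph{starts at} $j$, respectively \emph{ends at} $j$, if its first, respectively last, non-zero entry has index $j$. We call $j\in\{1,\ldots,N\}$ a \emph{pivot} of $\pi$ if no vector of $\Ker\pi(Z)\subseteq\Hsp^N$ ends at $j$.
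\end{Def*}

\begin{TheoIntro}\label{TheoIntroMain}
An irreducible representation $\pi$ of $\OH$ has exactly one shape. This shape is self-adjoint, has the same rank as $\pi$, and is supported on the pivots of $\pi$.
\end{TheoIntro}

The only earlier proof of existence that we know is that of \cite[Theorem 3.6]{DCM25}. It uses three separate arguments to show that the column sets of the first non-zero minors are nested, that their row sets are nested, and that the two chains have the same last term. These arguments involve an induction in a quotient of the quantum matrix algebra, a braided form of the quantum Muir law of \cite{KL95}, a combinatorial lemma on the lexicographic order, and an explicit evaluation of the braiding on a vector in a product of exterior powers. Two observations replace all of this.
\begin{itemize}
\item By Cramer's rule, certain columns of minors lie in the range of $\pi(Z)$, and this range is orthogonal to the kernel. It follows that the $k$-th column set consists of the first $k$ pivots, and that all row sets consist of pivots.
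\item Two self-adjoint operators with non-zero product can $q$-commute only with exponent zero. For the first non-zero minors, the vanishing of the exponents forces the row sets to be nested and the resulting permutation to be an involution.
\end{itemize}
One more use of $Z^*=Z$ then gives self-adjointness of the shape.

Our starting point is taken from \cite{DCM25}: the first non-zero minors $q$-commute with the generators, and so have scalar phase. Arguments of this kind go back to the representation theory of quantized function algebras \cite{LS91}. The fusion formula \eqref{EqFusion} is standard \cite{Maj95,DKM03}, and our Cramer's rule is a form of the one-row Laplace expansion, see \cite{PW91,DCM24,Mo25}. All three facts are proved below. Apart from textbook material, we quote only Majid's covariantisation map, which is needed to define the minors.

Section \ref{SecMinors} derives the properties of quantum minors that we use. Section \ref{SecShape} recalls the definition of shape and proves Theorem \ref{TheoIntroMain}.

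Some notation is used throughout. We put $[N]=\{1,\ldots,N\}$ and write $\T$ for the unit circle. Subsets of $[N]$ of equal size are listed increasingly and compared lexicographically. For pairs of such sets, $(J',I')<(J,I)$ means that $J'<J$, or that $J'=J$ and $I'<I$. If $P=\{p_1<\ldots<p_M\}$, then $P_{[k]}=\{p_1,\ldots,p_k\}$. We write $\inv(w)$ for the number of inversions of an injection $w$ between finite ordered sets, and
\[
n(A,a)=|\{i\in A\mid i>a\}|,\qquad A\subseteq[N],\ a\in[N].
\]

\section{Quantum minors and Cramer's rule}\label{SecMinors}

\subsection{Quantum minors and braids}

Our conventions agree with those of \cite{DCM25}. The bialgebra $\OM$ is generated by the entries of a matrix $X$, with $\hat R_{12}X_{13}X_{23}=X_{13}X_{23}\hat R_{12}$ and $\Delta(X_{ab})=\sum_cX_{ac}\otimes X_{cb}$. It coacts on $V^{\otimes k}$ through the matrix
\[
X^{(k)}=X_{1,k+1}X_{2,k+1}\cdots X_{k,k+1}\in\End(V^{\otimes k})\otimes\OM,
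\]
which commutes with $\hat R_{i,i+1}$ for $1\leq i<k$. The joint $(-q)$-eigenspace $\Lambda^k\subseteq V^{\otimes k}$ of these operators is therefore a subcomodule. By \eqref{EqR}, it has the basis
\[
\epsilon_I=\sum_{w\in\Sym(k)}(-q)^{\inv(w)}e_{i_{w(1)}}\otimes\cdots\otimes e_{i_{w(k)}},\qquad I=\{i_1<\ldots<i_k\}\subseteq[N].
\]
These vectors are orthogonal and of equal norm. Splitting off the first or the last leg gives
\begin{equation}\label{EqSplit}
\epsilon_I=\sum_{r=1}^k(-q)^{r-1}e_{i_r}\otimes\epsilon_{I\setminus\{i_r\}}
=\sum_{a\in I}(-q)^{n(I,a)}\epsilon_{I\setminus\{a\}}\otimes e_a .
\end{equation}
The quantum minors $X_{I,J}$ are determined by $X^{(k)}\epsilon_J=\sum_I\epsilon_I\otimes X_{I,J}$. This matches the definition through the quantum Grassmann algebra, in which $\epsilon_I$ has image $\big(\sum_wq^{2\inv(w)}\big)\,e_{i_1}\wedge_q\cdots\wedge_qe_{i_k}$.

Write $\Sigma$ for the flip of two tensor factors. The bialgebra $\OM$ carries a unital, convolution invertible bilinear form $\mbr$ with
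\begin{equation}\label{EqBichar}
\begin{gathered}
(\id\otimes\id\otimes\mbr)(X_{13}X_{24})=\Sigma\hat R,\\
\mbr(fg,h)=\mbr(f,h_{(1)})\mbr(g,h_{(2)}),\qquad \mbr(f,gh)=\mbr(f_{(2)},g)\mbr(f_{(1)},h).
\end{gathered}
\end{equation}
Covariantisation (\cite[Section 7.4]{Maj95}, \cite[Example 10.18]{KS97}) provides a linear bijection $\Psi:\OM\to\OH$ with $\Psi(1)=1$, $\Psi(X_{ab})=Z_{ab}$ and
\begin{equation}\label{EqPsi}
\Psi(fg)=\mbr^{-1}(f_{(1)},g_{(1)})\,\Psi(f_{(2)})\,\mbr(f_{(3)},g_{(2)})\,\Psi(g_{(3)}).
\end{equation}
In \cite{DCM25} this map is called $\Phi^{-1}$.

\begin{Def}
The \emph{quantum minors} of $\OH$ are the elements $Z_{I,J}=\Psi(X_{I,J})$, where $|I|=|J|$. In particular $Z_{\emptyset,\emptyset}=1$.
\end{Def}

Put $K_k=(\id\otimes\Psi)X^{(k)}$, so that $K_0=1$ and $K_1=Z$. Since $\Psi$ is linear, $K_k$ commutes with $\hat R_{i,i+1}$ for $1\leq i<k$, and
\begin{equation}\label{EqKMinor}
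K_k\epsilon_J=\sum_I\epsilon_I\otimes Z_{I,J}.
\end{equation}
On a longer tensor power of $V$, we always let $K_k$ act on the \emph{last} $k$ legs.

Let $\beta_{k,l}\in\End(V^{\otimes(k+l)})$ be the braid that moves the first $k$ legs past the last $l$ legs. It is a product of $kl$ factors $\hat R_{i,i+1}$, one for each crossing. Taking the adjoint reverses the factors, so $\beta_{k,l}^*=\beta_{l,k}$.

\begin{Lem}\label{LemFusion}
We have $Z_{I,J}^*=Z_{J,I}$. Moreover, with $\beta=\beta_{k,l}$,
\begin{equation}\label{EqFusion}
K_{k+l}=\beta^{-1}K_k\beta K_l=K_l\beta^*K_k(\beta^*)^{-1},
\end{equation}
and $\beta^*K_k\beta$ commutes with $K_l$.
\end{Lem}
\begin{proof}
By \eqref{EqBichar}, pairing $X^{(k)}$ with $X^{(l)}$ through $\mbr$ gives the operator $R$ on $V^{\otimes k}\otimes V^{\otimes l}$ with $\Sigma R=\beta$. Applied to the entries of $X^{(k)}$ and $X^{(l)}$, formula \eqref{EqPsi} reads $K_{k+l}=R^{-1}(K_k\otimes1)R(1\otimes K_l)$. This is the first equality in \eqref{EqFusion}. As $K_{k+l}$ commutes with $\beta$, it also equals $K_k\beta K_l\beta^{-1}$, and exchanging $k$ with $l$ gives the second equality.

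If $K_k$ and $K_l$ are self-adjoint, the two expressions in \eqref{EqFusion} are adjoint to each other. By induction every $K_k$ is self-adjoint, so $Z_{I,J}^*=Z_{J,I}$ by \eqref{EqKMinor}. Finally,
\[
\beta^*K_k\beta K_l=\beta^*\beta K_{k+l}=K_{k+l}\beta^*\beta=K_l\beta^*K_k\beta.\qedhere
\]
\end{proof}

\begin{Lem}\label{LemTriang}
For $|J|=k$ and $|A|=l$,
\[
\beta_{k,l}(\epsilon_J\otimes\epsilon_A)\in q^{-|J\cap A|}\,\epsilon_A\otimes\epsilon_J+\sum_{J'<J}\Lambda^l\otimes\epsilon_{J'}.
\]
\end{Lem}
\begin{proof}
By the braid relation, $\beta_{k,l}$ maps $\Lambda^k\otimes\Lambda^l$ into $\Lambda^l\otimes\Lambda^k$. At each crossing, the first term of \eqref{EqR} keeps the index travelling to the right, and the second term lowers it. Choosing the first term everywhere gives $q^{-|J\cap A|}\epsilon_A\otimes\epsilon_J$. For any other choice, the last $k$ indices arise from $J$ by lowering one or more elements. If they are distinct, they form a set $J'<J$.
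\end{proof}

\subsection{Two identities for quantum minors}

The first identity is a version of \cite[Lemma 3.3]{DCM25}.

\begin{Prop}\label{PropComm}
Let $\pi$ be a representation, and let $|I|=|J|$ be such that $\pi(Z_{I',J'})=0$ whenever $(J',I')<(J,I)$. Put $c(A)=|A\cap I|+|A\cap J|$. Then every minor $Z_{A,B}$ satisfies
\[
\pi(Z_{I,J})\,\pi(Z_{A,B})=q^{c(A)-c(B)}\,\pi(Z_{A,B})\,\pi(Z_{I,J}).
\]
\end{Prop}
\begin{proof}
Let $k=|I|$, $l=|A|$ and $\beta=\beta_{k,l}$. View $\beta^*\pi(K_k)\beta$, acting on $\Lambda^k\otimes\Lambda^l\otimes\Hsp$, as a block matrix with respect to the basis of $\Lambda^k$. By Lemma \ref{LemFusion}, each block commutes with the matrix $(\pi(Z_{A,B}))_{A,B}$.

The $(A,B)$-entry of the $(I,J)$-block is found by pairing $\pi(K_k)\beta(\epsilon_J\otimes\epsilon_B)$ with $\beta(\epsilon_I\otimes\epsilon_A)$ and dividing by $\|\epsilon_I\otimes\epsilon_A\|^2$. By Lemma \ref{LemTriang}, only the $\pi(Z_{I',J'})$ with $I'\leq I$ and $J'\leq J$ appear, and these vanish unless $(I',J')=(I,J)$. So this block is diagonal, with entries $q^{-c(A)}\pi(Z_{I,J})$. Its commutation with $(\pi(Z_{A,B}))_{A,B}$ is the stated identity.
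\end{proof}

\begin{Prop}[Cramer's rule]\label{PropCramer}
Let $A,B\subseteq[N]$ with $|B|=|A|+1$, and let $b=\max B$. There is a column $y=y(A,B)\in\OH^N$ such that
\begin{equation}\label{EqCramer1}
y_c=0\quad\text{for }c>b,\qquad y_b=q^{-|A\cap\{b\}|}Z_{A,B\setminus\{b\}},
\end{equation}
and
\begin{equation}\label{EqCramer2}
(Zy)_a=\begin{cases}0&\text{if }a\in A,\\ (-q)^{n(A,a)}Z_{A\cup\{a\},B}&\text{if }a\notin A.\end{cases}
\end{equation}
\end{Prop}
\begin{proof}
Write $B=\{b_1<\ldots<b_k\}$ and $\gamma=\beta_{1,k-1}$. The second expression in \eqref{EqFusion} gives $K_k=K_1\gamma K_{k-1}\gamma^{-1}$. Since $\gamma^{-1}\epsilon_B=(-q)^{1-k}\epsilon_B$, equations \eqref{EqSplit} and \eqref{EqKMinor} give
\[
\gamma K_{k-1}\gamma^{-1}\epsilon_B=\sum_{r=1}^k\ \sum_{|C|=k-1}(-q)^{r-k}\,\gamma(e_{b_r}\otimes\epsilon_C)\otimes Z_{C,B\setminus\{b_r\}}\ \in\ \Lambda^{k-1}\otimes V\otimes\OH.
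\]
Let $y_c$ be the coefficient of $\epsilon_A\otimes e_c$ in this vector. Then \eqref{EqCramer1} holds by Lemma \ref{LemTriang}. As $K_1=Z$, the element $(Zy)_a$ is the coefficient of $\epsilon_A\otimes e_a$ in $K_k\epsilon_B=\sum_I\epsilon_I\otimes Z_{I,B}$. Now \eqref{EqCramer2} follows from \eqref{EqSplit}.
\end{proof}

\section{The shape of an irreducible representation}\label{SecShape}

\subsection{Rank, shape and pivots}

\begin{Def}
A \emph{shape} $S=(\tau,u)$ consists of a permutation $\tau$ of $[N]$ and numbers $u_1,\ldots,u_N\in\T\cup\{0\}$, with $\tau(i)=i$ whenever $u_i=0$. Its \emph{support} is $P=\{i\mid u_i\neq0\}$ and its \emph{rank} is $|P|$. It is \emph{self-adjoint} if $\tau^2=\id$ and $u_{\tau(i)}=\overline{u_i}$ for all $i$.
\end{Def}

This is the definition of \cite{Mo25}. In \cite{DCM25}, $\tau$ is required to be an involution from the outset. We prove existence among self-adjoint shapes and uniqueness among all shapes, so both conventions are covered.

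\begin{Def}\label{DefHasShape}
A representation $\pi$ has \emph{rank} $M$ if it kills all minors of size $M+1$, but not all minors of size $M$. Given a shape $S=(\tau,u)$ with support $P$ and rank $M$, we say that $\pi$ \emph{has shape} $S$ if it kills all minors of size $M+1$ and, for every $k\leq M$,
\begin{enumerate}
\item[(a)] $\pi(Z_{I,J})=0$ whenever $(J,I)<(P_{[k]},\tau(P_{[k]}))$,
\item[(b)] the operator $(-1)^{\inv(\tau|_{P_{[k]}})}\big(\prod_{p\in P_{[k]}}\overline{u_p}\big)\,\pi(Z_{\tau(P_{[k]}),P_{[k]}})$ is positive and injective.
\end{enumerate}
\end{Def}

In \cite{DCM25} the vanishing conditions are phrased through the $*$-ideals generated by the minors concerned. This is equivalent, because $\Ker\pi$ is a $*$-ideal.

For the rest of the paper we fix an irreducible representation $\pi$ and drop it from the notation. Let
\[
P=\{p_1<\ldots<p_M\}
\]
be its set of pivots. Say that a size $k\geq0$ \emph{occurs} if some minor of size $k$ is non-zero. For such $k$, let $(J_k,I_k)$ be the first pair $(J,I)$ of $k$-element sets with $Z_{I,J}\neq0$, and put
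\[
D_k=Z_{I_k,J_k}.
\]
In particular $D_0=1$.

\begin{Theorem}\label{TheoMain}
The representation $\pi$ has rank $M$ and has exactly one shape. This shape is self-adjoint and has support $P$.
\end{Theorem}
\begin{proof}
The following four properties are established in Lemmas \ref{LemPhase}, \ref{LemColumns}, \ref{LemRows} and \ref{LemSelfAdj}.
\begin{enumerate}
\item If $k$ occurs, then $D_k$ is injective and $D_k=\theta_k|D_k|$ for some $\theta_k\in\T$.
\item The sizes that occur are $0,1,\ldots,M$, and $J_k=P_{[k]}$ for each of them.
\item There is an involution $\tau$ of $P$ with $I_k=\tau(P_{[k]})$ for all $k\leq M$.
\item The numbers
\begin{equation}\label{EqDefu}
u_{p_k}=(-1)^{n(I_{k-1},\tau(p_k))}\,\theta_k\overline{\theta_{k-1}},\qquad1\leq k\leq M,
\end{equation}
satisfy $u_{\tau(p)}=\overline{u_p}$.
\end{enumerate}
By (2), $\pi$ has rank $M$. Put $\tau(i)=i$ and $u_i=0$ for $i\notin P$. Then $(\tau,u)$ is a self-adjoint shape with support $P$, and condition (a) holds by the choice of $(J_k,I_k)$. Since $\theta_0=1$ and $\sum_{r\leq k}n(I_{r-1},\tau(p_r))=\inv(\tau|_{P_{[k]}})$, the operator in (b) is $\overline{\theta_k}D_k=|D_k|$. So $\pi$ has shape $(\tau,u)$.

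Suppose that $\pi$ also has shape $(\tau',u')$, with support $P'$ and rank $M'$. Then $M'$ occurs and $M'+1$ does not, so $M'=M$. Conditions (a) and (b) force $P'_{[k]}=J_k$ and $\tau'(P'_{[k]})=I_k$ for all $k\leq M$, whence $P'=P$ and $\tau'=\tau$. Condition (b) then determines each product $u'_{p_1}\cdots u'_{p_k}$, so $u'=u$.
\end{proof}

\begin{Exa}
For $N=2$, the column $y(\{1\},\{1,2\})$ has entries $-q^{-2}Z_{12}$ and $Z_{11}$. Cramer's rule reads
\[
Z_{11}Z_{12}=q^2Z_{12}Z_{11},\qquad Z_{[2],[2]}=Z_{22}Z_{11}-q^{-2}Z_{21}Z_{12}.
\]
If $Z_{11}=0$ and $Z_{21}\neq0$, then $D_1=Z_{21}$ and $D_2=-q^{-2}D_1D_1^*$. Hence $\tau=(1\,2)$ and $\theta_2=-1$, and \eqref{EqDefu} gives $u=(\theta_1,\overline{\theta_1})$.
\end{Exa}

\subsection{Proof of the four properties}

\begin{Lem}\label{LemPhase}
If $k$ occurs, then $D_k=\theta_k|D_k|$ for some $\theta_k\in\T$. Both $D_k$ and $D_k^*$ are injective and have dense range.
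\end{Lem}
\begin{proof}
Let $D=D_k$ have polar decomposition $U|D|$, and let $x=Z_{ab}$ be a generator. By Proposition \ref{PropComm}, there is $\lambda>0$ with $Dx=\lambda xD$ and $Dx^*=\lambda^{-1}x^*D$. Hence $D^*Dx=\lambda^2xD^*D$, and polynomial approximation of the square root gives $|D|x=\lambda x|D|$. Therefore
\[
Ux|D|=\lambda^{-1}Dx=xU|D|.
\]
Moreover $x$ preserves $\Ker D=\Ker|D|=\Ker U$, so $Ux$ and $xU$ both vanish there. Thus $Ux=xU$. By Schur's lemma, the non-zero partial isometry $U$ is a scalar $\theta_k\in\T$. In particular $|D|$ is injective, and being self-adjoint it has dense range.
\end{proof}

The next two lemmas locate the column sets.

\begin{Lem}\label{LemInP}
If $k$ occurs, then $I_k\cup J_k\subseteq P$.
\end{Lem}
\begin{proof}
Let $(E,B)$ be either $(I_k,J_k)$ or $(J_k,I_k)$. Then $Z_{E,B}$ is $D_k$ or $D_k^*$, so it has dense range. Also $Z_{E',B}=0$ for all $E'<E$; in the second case this uses $Z_{E',I_k}=Z_{I_k,E'}^*$.

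Take $j\in E$ and put $y=y(E\setminus\{j\},B)$. By \eqref{EqCramer2}, the column $Zy$ starts at $j$, and $(Zy)_j$ is a non-zero multiple of $Z_{E,B}$. If some $v\in\Ker Z$ ended at $j$, we would have
\[
0=\langle y\xi,Zv\rangle=\langle Zy\xi,v\rangle=\langle(Zy)_j\xi,v_j\rangle\qquad\text{for all }\xi\in\Hsp.
\]
By density $v_j=0$, a contradiction. So $j$ is a pivot.
\end{proof}

\begin{Lem}\label{LemColumns}
The sizes that occur are $0,1,\ldots,M$, and $J_k=P_{[k]}$ for each of them.
\end{Lem}
\begin{proof}
By Lemma \ref{LemInP}, no size larger than $M$ occurs. For the other sizes we use induction, the case $k=0$ being trivial. Let $1\leq k\leq M$, and assume that $k-1$ occurs with $J_{k-1}=P_{[k-1]}$. Put $y=y(I_{k-1},P_{[k]})$ and take $0\neq\xi\in\Hsp$. Since $D_{k-1}$ is injective, \eqref{EqCramer1} shows that $y\xi$ ends at $p_k$. As $p_k$ is a pivot, $Zy\xi\neq0$. By \eqref{EqCramer2}, some minor with column set $P_{[k]}$ is non-zero. So $k$ occurs and $J_k\leq P_{[k]}$. But $J_k\subseteq P$, and $P_{[k]}$ is the first $k$-element subset of $P$. Hence $J_k=P_{[k]}$.
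\end{proof}

The row sets can now be read off from the exponents in Proposition \ref{PropComm}.

\begin{Lem}\label{LemRows}
The operators $D_0,\ldots,D_M$ commute, and there is an involution $\tau$ of $P$ with $I_k=\tau(P_{[k]})$ for all $k\leq M$.
\end{Lem}
\begin{proof}
Proposition \ref{PropComm} and Lemma \ref{LemPhase} give $|D_k||D_l|=q^{m_{kl}}|D_l||D_k|\neq0$, where
\[
m_{kl}=\big(|I_k\cap I_l|-|J_k\cap J_l|\big)+\big(|J_k\cap I_l|-|I_k\cap J_l|\big).
\]
Comparing this relation with its adjoint, we find $q^{2m_{kl}}=1$. So $m_{kl}=0$ for all $k,l$, and the $D_k$ commute. The first bracket is symmetric in $(k,l)$ and the second is antisymmetric, so both vanish:
\begin{equation}\label{EqIntersect}
|I_k\cap I_l|=|J_k\cap J_l|,\qquad |I_k\cap J_l|=|I_l\cap J_k|.
\end{equation}

By Lemma \ref{LemColumns}, the first identity gives $|I_{k-1}\cap I_k|=k-1$, that is, $I_{k-1}\subseteq I_k$. Also $I_M=P$ by Lemma \ref{LemInP}. Hence $I_k=I_{k-1}\cup\{\tau(p_k)\}$ defines a permutation $\tau$ of $P$ with $I_k=\tau(P_{[k]})$. The second identity in \eqref{EqIntersect} says that the partial sums
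\[
\sum_{r\leq k}\sum_{s\leq l}\delta_{\tau(p_r),p_s}=|I_k\cap J_l|
\]
are symmetric in $(k,l)$. So the permutation matrix of $\tau$ is symmetric, and $\tau^2=\id$.
\end{proof}

This already proves \cite[Theorem 3.6]{DCM25}. The last lemma is needed only for self-adjointness.

\begin{Lem}\label{LemSelfAdj}
The numbers \eqref{EqDefu} satisfy $u_{\tau(p)}=\overline{u_p}$ for all $p\in P$.
\end{Lem}
\begin{proof}
Write $\sim$ for equality up to a strictly positive scalar. For $1\leq k\leq M$, put $v^k=\overline{\theta_{k-1}}\,y(I_{k-1},J_k)$. By Proposition \ref{PropCramer} and the minimality of $I_k$, the column $v^k$ ends at $p_k$ and the column $Zv^k$ starts at $\tau(p_k)$, with
\[
(v^k)_{p_k}\sim|D_{k-1}|,\qquad(Zv^k)_{\tau(p_k)}\sim u_{p_k}|D_k|.
\]
Let $\tau(p_k)=p_l$, so that also $\tau(p_l)=p_k$. Since $Z^*=Z$,
\[
\sum_a\big((v^l)_a\big)^*(Zv^k)_a=\sum_a\big((Zv^l)_a\big)^*(v^k)_a.
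\]
Only $a=p_l$ contributes on the left, and only $a=p_k$ on the right. Thus
\[
u_{p_k}\,|D_{l-1}||D_k|\sim\overline{u_{p_l}}\,|D_l||D_{k-1}|.
\]
A product of commuting injective positive operators is positive and non-zero. Hence $u_{p_k}=\overline{u_{p_l}}$.
\end{proof}

\end{document}
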